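\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\tr{\operatorname{tr}}
\def\ord{\operatorname{ord}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}

\title{The quantum $sl_3$ traces of the braid of a plane curve singularity
determine its topology, and the Jones polynomial does not
\footnote{Math. Subject Class. 14H20, 32S55, 57K14. Keywords: plane curve
singularities, algebraic links, Jones polynomial, HOMFLY polynomial, Hilbert
schemes.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

By a theorem of Yamamoto \cite{yamamoto}, the topological type of a plane curve
singularity can be read from the Alexander polynomial of its link, provided that
every branch is given its own variable. The classical invariants which treat all
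the branches alike are weaker. Topologically different curves with the same
spectral pairs were found in \cite{sss}, and curves with isomorphic integral
Seifert forms in \cite{dbm}. The Jones polynomial, the $sl_N$ polynomials and the
HOMFLY polynomial also treat all the branches alike. They have a meaning in
singularity theory: as conjectured in \cite{os} and proved in \cite{maulik}, the
HOMFLY polynomial of an algebraic link is a generating series of weighted Euler
characteristics of the Hilbert schemes of the curve. This raises the question
whether quantum invariants determine the topology of a reducible curve. In
\cite{emmes}, the Jones polynomial was shown to be a complete invariant on a
class of closed braids with three strands. We do not know of earlier results for
reducible curves of arbitrary multiplicity.

Here we show that the traces of the braid of a plane curve singularity in the
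quantum $sl_N$ representations determine the topological type if and only if
$N\ge 3$. For $N=3$ this gives a complete invariant which is a polynomial in a
fixed number of variables, whatever the number of branches. We deduce that every
curve, after the addition of sufficiently many generic lines, is distinguished
from all other plane curve singularities by the $sl_3$ polynomial of its link.
The same holds for the HOMFLY polynomial and for the Euler characteristics of the
Hilbert schemes. We do not decide whether the lines are necessary.

For the Jones polynomial the answer to the question is negative. We construct
arbitrarily many curves with three branches and the same Jones polynomial, which
need not even have the same multiplicity. The construction works for each of the
coloured Jones polynomials.

Let $(C,0)\subset(\C^2,0)$ be a reduced curve given by a Weierstrass polynomial
$f\in\C\{x\}[y]$ of degree $n$. Let $m$, $\mu$ and $r$ be its multiplicity, its
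Milnor number and the number of its branches. Let $y_1,\ldots,y_n$ be the Puiseux
roots of $f$ and let $\kappa_{ij}:=\ord_x(y_i-y_j)$. When $x$ runs once along a
small circle, the roots describe a braid $\beta$ whose closure is the link of
$C$. We denote by $\sigma$ the corresponding permutation of the roots. The
exponent sum of $\beta$ is
\begin{equation}\label{eqmu}
\sum_{i\ne j}\kappa_{ij}=\mu+n-1
\end{equation}
(see, e.g., \cite{wall}). The coordinates are {\it transversal\/} if the line
$x=0$ is not tangent to $C$. In that case $n=m$ and $\kappa_{ij}\ge1$.

Fix integers $N\ge2$ and $k\ge 1$ (the {\it colour\/}), and let $W=S^k\C^N$. As a
$GL_N$-module, $W^{\otimes n}=\bigoplus_\lambda M_\lambda\otimes V_\lambda$, where
$\lambda$ runs over the partitions of $kn$ with at most $N$ rows. The character
of $V_\lambda$ is the Schur polynomial $s_\lambda(z)$, $z=(z_1,\ldots,z_N)$. We
write $h_d=s_{(d)}$ and refer to \cite{macdonald} for symmetric polynomials. The
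$R$-matrix of $U_q(gl_N)$ defines a representation of the braid group on each
space $M_\lambda$. We rescale the $R$-matrix so that the representation on
$M_{(kn)}$ is trivial, and we put $t=q^{-2}$. Let $\chi_\lambda(\beta)$ be the
trace of $\beta$ on $M_\lambda$, and let
$$
F_C(z;t):=\sum_\lambda\chi_\lambda(\beta)\,s_\lambda(z),\qquad
P_C(t):=F_C(1,t,\ldots,t^{N-1};t).
$$
We call $F_C$ the {\it trace polynomial\/} of $C$. For $k=1$, the $\chi_\lambda$
are the irreducible characters of the Hecke algebra whose generators have the
eigenvalues $1$ and $-t$.

The quantum invariant of the link with all the components coloured by $W$ is the
quantum trace of $\beta$ corrected by the exponent sum (see, e.g., \cite{lz}). By
(\ref{eqmu}), it is equal to
\begin{equation}\label{eqJ}
J_C(t)=t^{k(N-1)(\mu-1)/2}\,P_C(t).
\end{equation}
For $k=1$ this is the $sl_N$ polynomial, a specialization of the HOMFLY
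polynomial. For $N=2$ it is the coloured Jones polynomial, and for $N=2$, $k=1$
it is the Jones polynomial multiplied by $(-1)^{r-1}(t^{1/2}+t^{-1/2})$. (The
other usual normalization, with each component framed by zero, differs from
(\ref{eqJ}) by a power of $t$ with exponent proportional to the total linking
number.)

\begin{theorem}\label{theo1}
For $N\ge3$ and any $k$, the trace polynomial of a reduced plane curve
singularity determines its topological type.
\end{theorem}

\begin{proof}
A {\it contact set\/} is a triple $B=(I,\kappa,\sigma)$, where $I$ is a nonempty
finite set, $\kappa_{ij}=\kappa_{ji}$ ($i\ne j$) are positive rational numbers
with $\kappa_{il}\ge\min\{\kappa_{ij},\kappa_{jl}\}$, and $\sigma$ is a
permutation of $I$ preserving $\kappa$. The roots of $f$ form a contact set. The
cycles of $\sigma$ correspond to the branches of $C$, and the values of $\kappa$
on a cycle are the characteristic exponents of the branch with respect to $x$.
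The intersection multiplicity of two branches is the sum of the $\kappa_{ij}$
with $i$ in one cycle and $j$ in the other. These data determine the topological
type of $C$ (see \cite{wall}). Thus it is enough to recover the contact set.

Let $B$ be a contact set with $n>1$ elements and let $s=\min\kappa_{ij}$. The
relation ``$i=j$ or $\kappa_{ij}>s$'' divides $I$ into at least two classes, which
are permuted by $\sigma$. Choose one class $I_a$ in each orbit, let $p_a$ be the
length of the orbit, and put
$$
n_a=|I_a|,\qquad B_a=(I_a,\ \kappa-s,\ \sigma^{p_a}).
$$
Up to isomorphism, $B$ is determined by $s$ and by the unordered collection of
pairs $(p_a,B_a)$.

Let $E_{uv}^{(i)}$ be the matrix unit of $gl_N$ acting on the $i$th factor of
$W^{\otimes I}$. Put
$$
K_{ij}=k^2-\sum_{u,v}E^{(i)}_{uv}E^{(j)}_{vu},\qquad
H_B=\sum_{i<j}\kappa_{ij}K_{ij},\qquad
F_B(z;t)=\tr\bigl(\sigma\,t^{H_B}z\mid W^{\otimes I}\bigr).
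$$
Here $\sigma$ permutes the factors and $z$ is regarded as a diagonal element of
$GL_N$. If $I$ has one element, then $F_B=h_k$. For a partition $\lambda$, let
$$
c(\lambda)=\binom{|\lambda|}2-\sum_{(u,v)\in\lambda}(v-u),
$$
where $u$ is the row and $v$ is the column of a box. This number is zero if
$\lambda$ has one row, and it strictly increases when $\lambda$ decreases in the
dominance order. If $(M-d,\gamma)$ is the partition with first row $M-d$ whose
other rows form the partition $\gamma$ of $d$, then
\begin{equation}\label{eqc}
c(M-d,\gamma)=d(M-d+1)+c(\gamma).
\end{equation}
For rational $s$, let $T^s$ be the linear operator on symmetric polynomials which
multiplies $s_\lambda$ by $t^{s\,c(\lambda)}$. We write
$z^p=(z_1^p,\ldots,z_N^p)$.

\begin{lemma}\label{lem1}
If $B$ is the contact set of $C$, then $F_C=F_B$. For every contact set with more
than one element,
\begin{equation}\label{eqrec}
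F_B(z;t)=T^s\Bigl(\prod_a F_{B_a}(z^{p_a};t^{p_a})\Bigr).
\end{equation}
\end{lemma}

\begin{remark}
The equation (\ref{eqrec}) is a version of the known cabling formulae of
\cite{rj}, \cite{lz} and \cite{mm}; for algebraic links see \cite{maulik}. We
derive it in the form which we need.
\end{remark}

\begin{proof}
Let $t=\exp(2\pi\sqrt{-1}\,\hbar)$. By the Drinfeld--Kohno theorem
\cite[Chapter~XIX]{kassel}, the representation of the braid group on $M_\lambda$
is equivalent, over $\C[[\hbar]]$, to the monodromy representation on $M_\lambda$
of the Knizhnik--Zamolodchikov system
$$
d\psi=\hbar\sum_{i<j}K_{ij}\,d\log(y_i-y_j)\,\psi .
$$
The summand $k^2$ in $K_{ij}$ makes this representation trivial on $M_{(kn)}$, in
agreement with our normalization. The traces of both representations are entire
functions of $\hbar$, so they coincide. Along the roots $y_i(x)$ the system takes
the form
$$
d\psi=\hbar\bigl(H_B+o(1)\bigr)\psi\,\frac{dx}x,\qquad x\to0.
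$$
Hence the transport along the circle $|x|=\rho$ tends to $t^{H_B}$ as $\rho\to0$.
Its composition with $\sigma$ is the monodromy of $\beta$, whose trace on
$M_\lambda$ does not depend on $\rho$. This gives $F_C=F_B$.

The Casimir element $\sum E_{uv}E_{vu}$ acts on $V_\lambda$ as
$N|\lambda|+2\sum_{(u,v)\in\lambda}(v-u)$. Therefore $K:=\sum_{i<j}K_{ij}$ acts on
$M_\lambda\otimes V_\lambda$ as the scalar
$$
k^2\binom n2+n\binom k2-\sum_{(u,v)\in\lambda}(v-u)=c(\lambda).
$$
The operators $\sigma$ and $H_B$ commute with $GL_N$. Thus, for any rational $s$,
\begin{equation}\label{eqshift}
F_B=T^s\,\tr\bigl(\sigma\,t^{H_B-sK}z\bigr).
\end{equation}
For $s=\min\kappa_{ij}$, the operator $H_B-sK$ is a sum of operators each of
which acts only on the factors from one class. So the trace in (\ref{eqshift}) is
a product over the orbits of classes. The trace of the composition of
$A_1\otimes\cdots\otimes A_p$ with a cyclic permutation of the $p$ factors equals
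the trace of the product of the $A_i$ in the cyclic order. Hence the orbit of
$I_a$ contributes
$\tr(\sigma^{p_a}t^{p_aH_{B_a}}z^{p_a})=F_{B_a}(z^{p_a};t^{p_a})$.
\end{proof}

By induction, the equation (\ref{eqrec}) shows that $F_B\in\Z[t^{1/\ell}][z]$,
where $\ell$ is a common denominator of the $\kappa_{ij}$. It also shows that
$F_B$ is homogeneous of degree $kn$ in $z$, that its coefficient at $z_1^{kn}$ is
$1$, and that
\begin{equation}\label{eqzero}
F_B(z;0)=h_{kn}(z).
\end{equation}
Moreover, the substitution $z_N=0$ turns $F_B$ into the corresponding polynomial
for $N-1$. We may therefore assume that $N=3$.

\begin{lemma}\label{lem2}
For $d,p\ge1$, the polynomial $h_d(z_1^p,z_2^p,z_3^p)$ is irreducible over $\C$.
\end{lemma}

\begin{proof}
(For $p=1$ this is a special case of the theorem on Schur polynomials in
\cite{dz}.) From the generating series $\sum h_du^d=\prod_{i=1}^3(1-z_iu)^{-1}$
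one obtains
$$
\sum_i\frac{\partial h_d}{\partial z_i}=(d+2)h_{d-1},\qquad
\sum_iz_i^2\frac{\partial h_d}{\partial z_i}=(d+1)h_{d+1}-h_1h_d .
$$
So at a singular point of $\{h_d=0\}$ one has $h_{d-1}=h_d=h_{d+1}=0$. The
sequence $h_d$ satisfies a linear recurrence of order three, and thus all its
further terms vanish as well. Then $\prod(1-z_iu)^{-1}$ is a polynomial in $u$,
which forces $z=0$. Hence the projective curve $\{h_d=0\}$ is smooth.

Since $h_d(z_1,z_2,0)=(z_1^{d+1}-z_2^{d+1})/(z_1-z_2)$, this curve meets the
coordinate lines transversally and avoids their common points. Consequently the
equation $h_d(z^p)=0$ also defines a smooth projective plane curve, and such a
curve is irreducible.
\end{proof}

We prove that $F_B$ determines $B$ by induction on $n$, which is given by the
degree of $F_B$. Let $n>1$ and let $G=\sum g_\lambda(t)s_\lambda$ be the product
in (\ref{eqrec}). By (\ref{eqzero}), $G(z;0)=\prod_ah_{kn_a}(z^{p_a})$. This is
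different from $h_{kn}$. Indeed, either there are at least two factors, while
$h_{kn}$ is irreducible, or there is one factor with $p_a>1$, and the monomial
$z_1^{kn-1}z_2$ is absent. As $g_{(kn)}=1$, there is $\lambda\ne(kn)$ with
$g_\lambda(0)\ne0$. The coefficient at $s_\lambda$ in $F_B$ is
$\chi_\lambda=t^{s\,c(\lambda)}g_\lambda$, and therefore
$$
s=\min_{\lambda\ne(kn)}\frac{\ord_t\chi_\lambda}{c(\lambda)} .
$$
Thus $F_B$ determines $s$ and $G=T^{-s}F_B$.

Each factor $F_{B_a}(z^{p_a};t^{p_a})$ of $G$ is irreducible in the factorial ring
$\C[t^{1/\ell}][z]$, for any admissible $\ell$. To see this, write it as a product
of two polynomials. They are homogeneous in $z$ and remain nonzero at $t=0$. By
(\ref{eqzero}) and Lemma~\ref{lem2}, one of them has degree zero in $z$. It then
divides the coefficient $1$ at the highest power of $z_1$, so it is a constant.

The factors are normalized by this coefficient, and hence $G$ determines them
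together with their multiplicities. The number $p_a$ is the greatest common
divisor of the exponents of the variables in $h_{kn_a}(z^{p_a})$, the value of the
factor at $t=0$. So we know the collection of pairs $(p_a,F_{B_a})$. Since
$n_a<n$, we know the pairs $(p_a,B_a)$ by induction, and therefore we know $B$.
\end{proof}

\begin{remark}
Rooted trees were distinguished by means of irreducibility and unique
factorization in \cite{gm}. In \cite{cdg}, the resolution graph of a curve is
recovered from the binomial factors of its Alexander polynomial in several
variables.
\end{remark}

\medskip

We turn from the braid to the link. The polynomial $P_C$ has constant term $1$ by
(\ref{eqzero}), and $P_C(1)=\tr\sigma=(\dim W)^r$. So the link invariant $J_C$
determines $P_C$, $\mu$ and $r$.

We also allow $N=\infty$. Then $F_C$ is a symmetric function and $P_C$ is a power
series. For $k=1$, this series is the coefficient of the normalized HOMFLY
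polynomial at the lowest power of the variable $t^N$. By
\cite[Theorem~1.1]{maulik}, it is equal to
$$
Z_C(t)=\sum_{l\ge0}\chi\bigl(C^{[l]}\bigr)\,t^l,
$$
where $C^{[l]}$ is the Hilbert scheme of ideals of colength $l$ in
$\mathcal O_{C,0}$. The series $Z_C$ also determines $\mu$ and $r$. Indeed, by
\cite{shende},
$(1-t)^rZ_C=\sum_{g=0}^{\delta}\nu_g\,t^{\delta-g}(1-t)^{2g}$, where
$2\delta=\mu+r-1$ and the $\nu_g$ are the multiplicities of the Severi strata in
the versal deformation of $C$. They are positive, so $(1-t)^rZ_C$ is a polynomial
of degree $2\delta$ which does not vanish at $t=1$.

Let $C[j]$ be the union of $C$ with $j$ different lines through the origin, none
of them tangent to $C$. Put $\eps(C):=\mu-(m-1)^2$. In transversal coordinates,
the equation (\ref{eqmu}) gives
\begin{equation}\label{eqeps}
\eps(C)=\sum_{i\ne j}(\kappa_{ij}-1)\ge0 .
\end{equation}
In particular, $\eps(C[j])=\eps(C)$.

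\begin{theorem}\label{theo2}
Fix $N$ with $3\le N\le\infty$ and $k\ge1$.
\newline
{\rm 1)} For every $m$ there exists $j_0$ such that
$P_{C[0]},\ldots,P_{C[j_0]}$ determine the topological type of any curve $C$ of
multiplicity $m$.
\newline
{\rm 2)} For every $e\ge1$ there exists $m_0$ with the following property. Let
$C$ be a curve of multiplicity at least $m_0$ with $\eps(C)\le e$. Let $C'$ be any
curve with the same Milnor number and the same number of branches, and with
$P_{C'}=P_C$. Then $C'$ has the topological type of $C$.
\end{theorem}

Statement 2) applies to $C[j]$ for any curve $C$ and all large $j$. Thus $C[j]$ is
determined among all plane curve singularities by the $sl_3$ polynomial of its
link, by the HOMFLY polynomial, and by the series $Z_{C[j]}$.

\begin{proof}
We use transversal coordinates. For a symmetric polynomial $D$ in $N$ variables,
put
$$
\langle D\rangle_N:=(T^1D)(1,t,\ldots,t^{N-1}).
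$$
Let $G_C=T^{-1}F_C$. Each added line gives a root which is fixed by $\sigma$ and
has contact $1$ with all the other roots. So the equation (\ref{eqshift}) with
$s=1$ yields
\begin{equation}\label{eqlines}
P_{C[j]}=\langle h_k^{\,j}\,G_C\rangle_N .
\end{equation}
The next statement shows that nothing is lost in passing from $G_C$ to these
values.

\begin{lemma}\label{lem3}
Let $1\le N\le\infty$ and $k\ge1$. Let $D\ne0$ be a homogeneous symmetric
polynomial in $N$ variables with coefficients in $\C[t^{\pm1/\ell}]$. Then
$\langle h_k^{\,j}D\rangle_N\ne0$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
We use induction on the degree $n$ of $D$, for all $N$ and $k$ at once. Write
$D=\sum_\alpha a_\alpha\, s_{(n-|\alpha|,\,\alpha)}$. Let $d_0$ be the least
$|\alpha|$ with $a_\alpha\ne0$, and let
$$
D_0=\sum_{|\alpha|=d_0}a_\alpha s_\alpha .
$$
This is a nonzero symmetric polynomial in $N-1$ variables. There is $l\ge0$ with
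\begin{equation}\label{eqind}
\langle h_1^{\,l}D_0\rangle_{N-1}\ne0 .
\end{equation}
For $d_0=0$ one takes $l=0$. Otherwise $N\ge 2$ and $d_0<n$, and the induction
hypothesis applies. Put $d_1=d_0+l$ and $M=n+kj$, and write
$$
h_k^{\,j}D=\sum_\gamma b_\gamma(j)\,s_{(M-|\gamma|,\,\gamma)} .
$$
All the $b_\gamma(j)$ lie in the finite dimensional complex vector space spanned
by the $a_\alpha$.

Fix a partition $\gamma$ of $d$ and let $j\to\infty$. By Pieri's rule, the
coefficient at $s_{(M-d,\gamma)}$ in $h_k^{\,j}s_{(n-|\alpha|,\alpha)}$ is the
number of semistandard tableaux of the skew shape
$(M-d,\gamma)/(n-|\alpha|,\alpha)$ in which each of $1,\ldots,j$ occurs $k$ times.
It is zero unless $\alpha\subset\gamma$. Such a tableau is determined by its part
below the first row, which is a filling of the $u=d-|\alpha|$ boxes of
$\gamma/\alpha$. There are $O(j^{u-1})$ fillings with a repeated entry or with an
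entry not exceeding $d$. Every other semistandard filling does extend to a
tableau, because the entries of the first row in the first $d$ columns are then at
most $d$. So the number of tableaux is $f^{\gamma/\alpha}j^u/u!+O(j^{u-1})$. Here
$f^{\gamma/\alpha}$ is the number of standard tableaux of shape $\gamma/\alpha$,
that is, the coefficient at $s_\gamma$ in $h_1^us_\alpha$. It follows that
$b_\gamma(j)=0$ for $d<d_0$ and that, for $d\ge d_0$,
\begin{equation}\label{eqlim}
\lim_{j\to\infty}\ \frac1{j^{\,d-d_0}}\sum_{|\gamma|=d}b_\gamma(j)\,s_\gamma
=\frac{h_1^{\,d-d_0}D_0}{(d-d_0)!}
\end{equation}
in $N-1$ variables.

Put $X=t^M$. The equation (\ref{eqc}) and the product formula for
$s_\lambda(1,t,\ldots,t^{N-1})$ \cite[I.3, Example~1]{macdonald} give
\begin{equation}\label{eqweight}
\langle s_{(M-d,\gamma)}\rangle_N
=X^d\,t^{2d-d^2}\,\langle s_\gamma\rangle_{N-1}
\prod_{i=1}^{N-1}\frac{1-X\,t^{\,i-d-\gamma_i}}{1-t^i} .
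\end{equation}
For the finitely many $\gamma$ with $d\le d_1$, we expand (\ref{eqweight}) in
powers of $X$ up to $X^{d_1}$. (This is legitimate for $N=\infty$ as well, since
$i-d-\gamma_i\ge-2d$.) For $d>d_1$ and large $j$, the partition $(M-d,\gamma)$ is
dominated by $(M-d_1-1,\,d_1+1)$, so $c(M-d,\gamma)\ge(d_1+1)(M-d_1)$. Altogether,
$$
\langle h_k^{\,j}D\rangle_N=\sum_{i=d_0}^{d_1}A_i(j)\,t^{Mi}+R(j),\qquad
\ord_tR(j)\ge(d_1+1)M-\mathrm{const}.
$$
Here the constant does not depend on $j$, and the $A_i(j)$ belong to a finite
dimensional subspace $E\subset\C((t^{1/\ell}))$ which does not depend on $j$
either.

By (\ref{eqlim}), the partitions $\gamma$ with $d<d_1$ contribute $o(j^l)$ to
$A_{d_1}(j)$. Therefore
$$
\lim_{j\to\infty}\frac{A_{d_1}(j)}{j^{\,l}}
=\frac{t^{2d_1-d_1^2}\,\langle h_1^{\,l}D_0\rangle_{N-1}}
{l!\,\prod_{i=1}^{N-1}(1-t^i)} .
$$
This limit is not zero by (\ref{eqind}), so $A_{d_1}(j)\ne0$ for large $j$. The
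orders of the nonzero elements of $E$ form a finite set. Hence, for large $j$, the
first nonzero summand $A_i(j)t^{Mi}$ has smaller order than all the other summands
and than $R(j)$, and it cannot cancel.
\end{proof}

Consider the homogeneous symmetric polynomials of degree $km$ over the field
$\C(t^{1/m!})$. They form a finite dimensional space which contains $G_C$ for all
curves $C$ of multiplicity $m$. By Lemma~\ref{lem3}, the linear forms
$D\mapsto\langle h_k^{\,j}D\rangle_N$, $j\ge0$, have zero common kernel on this
space. So the same is true for finitely many of them. Now statement 1) follows
from (\ref{eqlines}) and Theorem~\ref{theo1}.

To prove 2), let $\tau$ be the number of tangent lines of a curve $C$, and let
$n_1,\ldots,n_\tau$ be the numbers of roots with these tangents. If $y_i$ and
$y_j$ both belong to the $a$th group, then $\kappa_{ij}>1$ is an exponent of one
of these two series. Its denominator is at most $n_a$, and so
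$\kappa_{ij}-1\ge1/n_a$. By (\ref{eqeps}),
\begin{equation}\label{eqtan}
m-\tau=\sum_a(n_a-1)\le\eps(C).
\end{equation}
The groups are preserved by $\sigma$. So (\ref{eqshift}) and (\ref{eqzero}) give
$$
G_C(z;0)=\prod_ah_{kn_a}=s_{(km)}+(\tau-1)s_{(km-1,1)}+\ldots
$$
By (\ref{eqweight}), the lowest term of $\langle s_{(km-1,1)}\rangle_N$ is
$t^{km+1}$. The partitions not displayed contribute only terms of higher order.
Applying (\ref{eqweight}) also to $s_{(km)}$, we get, for every curve,
\begin{equation}\label{eqfirst}
P_C(t)\prod_{i=1}^{N-1}(1-t^i)=1+(\tau-2)\,t^{km+1}+\mbox{terms of higher order}.
\end{equation}

Let $C$ and $C'$ be as in 2), with $m$ large, and let $m'$ be the multiplicity of
$C'$. From $(m'-1)^2\le\mu\le(m-1)^2+e$ we get $m'\le m$. Suppose that $m'<m$.
Then (\ref{eqfirst}) shows that $C'$ has exactly two tangent lines, so at least
$r/2$ of its branches are tangent to each other. Tangent branches have
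intersection multiplicity at least $2$. Since $(\mu+r-1)/2$ is not less than the
sum of the pairwise intersection multiplicities of the branches,
$$
\mu\ge(r-1)^2+\frac r2\Bigl(\frac r2-1\Bigr).
$$
But $r\ge m-e$ by (\ref{eqtan}) applied to $C$. For large $m$ this contradicts
$\mu\le(m-1)^2+e$. Thus $m'=m$ and $\eps(C')=\eps(C)\le e$.

By (\ref{eqtan}), each of the two curves has at most $2e$ roots which share their
tangent with another root. So the contact sets of $C$ and $C'$ are obtained from
contact sets $B$ and $B'$ with $2e$ elements by adding $m-2e$ fixed points which
have contact $1$ with all other points. In $B$ and $B'$ one has
$1\le\kappa_{ij}\le e+1$, and the denominators are at most $2e$. Hence $B$ and
$B'$ belong to a finite list which depends only on $e$. As in (\ref{eqlines}),
$$
0=P_C-P_{C'}=\bigl\langle h_k^{\,m-2e}\;T^{-1}(F_B-F_{B'})\bigr\rangle_N .
$$
We apply Lemma~\ref{lem3} to the finitely many nonzero differences
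$T^{-1}(F_B-F_{B'})$ arising from the list. For $m$ greater than a bound which
depends only on $e$, $N$ and $k$, it gives $F_B=F_{B'}$. Then $B\cong B'$ by the
proof of Theorem~\ref{theo1}, and so the contact sets of $C$ and $C'$ are
isomorphic.
\end{proof}

\medskip

The condition $N\ge3$ was used only through Lemma~\ref{lem2}. In two variables one
has $h_{d-1}=(z_1^d-z_2^d)/(z_1-z_2)$, and instead of irreducibility there is the
identity
\begin{equation}\label{eqtwo}
h_{u-1}(z)\,h_{v-1}(z^u)=h_{uv-1}(z).
\end{equation}
It makes both theorems fail for $N=2$.

\begin{theorem}\label{theo3}
Let $N=2$ and $k\ge1$. There exist arbitrarily large collections of topologically
different plane curve singularities with three branches which have the same
multiplicity, the same trace polynomial, and the same coloured Jones polynomials
$J_{C[j]}$ for all $j\ge0$. Moreover, $J_C$ does not determine the multiplicity of
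$C$.
\end{theorem}

\begin{proof}
Put $p=k+1$. For positive integers $a$ and $b$ prime to $p$ with $pa>b$, let
$$
C_{a,b}=\bigl\{\,y\,(y^p-x^a)\,(y^{p^2}-x^b)=0\,\bigr\}.
$$
The minimal contact of its roots is $s=b/p^2$. The $p^2$ roots of the last factor
are classes with one element, and they form one orbit. The remaining $p+1$ roots
form one class, which gives a contact set $B_1$. All the contacts in $B_1$ are
equal to $s'=a/p-s$, and its permutation has one fixed point and one cycle of
length $p$. The operators $T^s$ fix the polynomials $h_d$. So (\ref{eqrec}) and
(\ref{eqtwo}) give
\begin{gather*}
F_{B_1}=T^{s'}\bigl(h_{p-1}(z)\,h_{p-1}(z^p)\bigr)=h_{p^2-1}(z),\\
F_{C_{a,b}}=T^{s}\bigl(h_{p^2-1}(z)\,h_{p-1}(z^{p^2})\bigr)=h_{p^3-1}(z).
\end{gather*}
The result does not depend on $a$ and $b$.

The pairwise intersection multiplicities of the branches are $a$, $b$ and $pb$, so
the total linking number is $L=a+(p+1)b$. The left hand side of (\ref{eqmu}) equals
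$(p+1)a+(p+1)^2b$, and $n=1+p+p^2$. Hence $\mu=(p+1)(L-p)$, and
$$
J_{C_{a,b}}(t)=t^{k(\mu-1)/2}\bigl(1+t+\ldots+t^{p^3-1}\bigr)
$$
depends only on $L$. This is true in either normalization of the invariant.

Take $b=1+ip$ and $a=a_0-ip(p+1)$ for $i=0,1,\ldots,i_0$, where $i_0\ge p$ is
arbitrary and $a_0\equiv1\pmod p$ is sufficiently large. All these curves have the
same $L$. They are topologically different, since $b$ is the least intersection
multiplicity of two branches. The multiplicity of $C_{a,b}$ is
$1+p+\min\{b,p^2\}$, which proves the last statement. For $i\ge p$ the coordinates
are transversal and the multiplicities are equal. Then (\ref{eqeps}) and
(\ref{eqlines}) show that the Milnor number of $C_{a,b}[j]$ and the polynomial
$P_{C_{a,b}[j]}$ do not depend on $i$.
\end{proof}

For instance, the curves
$$
y(y^2-x^{15})(y^4-x)=0,\quad y(y^2-x^{9})(y^4-x^3)=0,\quad
y(y^2-x^{3})(y^4-x^5)=0
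$$
have the multiplicities $4$, $6$ and $7$, and their links have the same Jones
polynomial $t^{24}(1+t^2+t^4+t^6)$.

\begin{remark}
The Jones polynomial does not determine the topology even in combination with the
Alexander polynomial in one variable. To see this, we combine the curves above
with an exchange of the kind used in \cite{sss}. For odd $a\ge5$, put
$g_a(y)=y(y^2-x^a)$, and let $C(a_1,a_2,a_3,a_4)$ be the curve
$$
g_{a_1}(y-x-x^2)\;g_{a_2}(y-x+x^2)\;g_{a_3}(y+x-x^2)\;g_{a_4}(y+x+x^2)=0 .
$$
The curves $C(5,5,7,7)$ and $C(5,7,5,7)$ are topologically different: the two
branches of type $A_4$ are tangent in the first curve and transversal in the
second. Their Milnor numbers agree by (\ref{eqmu}). For $N=2$ and $k=1$, each
factor $g_a$ enters (\ref{eqrec}) as $h_3$, so their Jones polynomials agree.

After blowing up the origin and the two points given by the tangent lines, the
strict transforms of the four factors meet the last two exceptional curves at four
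different smooth points of the exceptional divisor. Both of these curves have
multiplicity $18$ in the total transform. Exchanging two factors between them does
not change the collection of multiplicities and Euler characteristics of the
smooth parts of the exceptional components of the resolution. By A'Campo's formula
\cite{acampo}, the Alexander polynomials agree too. The same arguments apply after
the addition of any number of generic lines, whereas, by Theorem~\ref{theo2}, the
$sl_3$ polynomials then become different once the number of lines is large.
\end{remark}

\begin{thebibliography}{99}

\bibitem{acampo} N.~A'Campo. La fonction z\^eta d'une monodromie. Comment. Math.
Helv. 50 (1975), 233--248.

\bibitem{cdg} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. The Poincar\'e series of
divisorial valuations in the plane defines the topology of the set of divisors.
Funct. Anal. Other Math. 3 (2010), 39--46.

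\bibitem{dbm} Ph.~Du Bois, F.~Michel. The integral Seifert form does not determine
the topology of plane curve germs. J. Algebraic Geom. 3 (1994), 1--38.

\bibitem{dz} R.~Dvornicich, U.~Zannier. Newton functions generating symmetric
fields and irreducibility of Schur polynomials. Adv. Math. 222 (2009), 1982--2003.

\bibitem{emmes} D.~Emmes. The Jones polynomial and related properties of some
twisted links. arXiv:1108.1523.

\bibitem{gm} G.~Gordon, E.~McMahon. A greedoid polynomial which distinguishes
rooted arborescences. Proc. Amer. Math. Soc. 107 (1989), 287--298.

\bibitem{kassel} C.~Kassel. Quantum groups. Graduate Texts in Mathematics 155,
Springer, 1995.

\bibitem{lz} X.-S.~Lin, H.~Zheng. On the Hecke algebras and the colored HOMFLY
polynomial. Trans. Amer. Math. Soc. 362 (2010), 1--18.

\bibitem{macdonald} I.G.~Macdonald. Symmetric functions and Hall polynomials.
Second edition, Oxford University Press, 1995.

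\bibitem{maulik} D.~Maulik. Stable pairs and the HOMFLY polynomial. Invent. Math.
204 (2016), 787--831.

\bibitem{mm} H.R.~Morton, P.M.G.~Manch\'on. Geometrical relations and plethysms in
the Homfly skein of the annulus. J. London Math. Soc. 78 (2008), 305--328.

\bibitem{os} A.~Oblomkov, V.~Shende. The Hilbert scheme of a plane curve
singularity and the HOMFLY polynomial of its link. Duke Math. J. 161 (2012),
1277--1303.

\bibitem{rj} M.~Rosso, V.~Jones. On the invariants of torus knots derived from
quantum groups. J. Knot Theory Ramifications 2 (1993), 97--112.

\bibitem{sss} R.~Schrauwen, J.~Steenbrink, J.~Stevens. Spectral pairs and the
topology of curve singularities. Proc. Sympos. Pure Math. 53 (1991), 305--328.

\bibitem{shende} V.~Shende. Hilbert schemes of points on a locally planar curve
and the Severi strata of its versal deformation. Compos. Math. 148 (2012),
531--547.

\bibitem{wall} C.T.C.~Wall. Singular points of plane curves. London Math. Soc.
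Student Texts 63, Cambridge University Press, 2004.

\bibitem{yamamoto} M.~Yamamoto. Classification of isolated algebraic singularities
by their Alexander polynomials. Topology 23 (1984), 277--287.

\end{thebibliography}

\end{document}
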